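# Witnesses for Fixpoint Games on Arbitrary Complete Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** König and Messing turn strategies in fixpoint games into witnesses, a lattice-theoretic form of distinguishing formulas. Their two constructions need (co-)continuous lattices, finitary strategies, and either a basis of irreducibles or a co-proper function. We remove these assumptions. For any monotone function on any complete lattice, every winning strategy of the attacker yields a well-founded witness, and optimal strategies yield witnesses of optimal depth. The witness can be chosen finite if the function is Scott-continuous.

We then determine exactly when finite witnesses exist without continuity. A new game characterises, on all complete lattices, the properties that have a finite witness in every logic, together with the depth that is needed. Finitary strategies suffice for this game on continuous lattices and on lattices without uncountable ascending sequences, but not in general.

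## 1 Introduction

Bisimilarity, behavioural distances and reachability probabilities are extremal fixpoints of monotone functions. A pre-fixpoint certifies an upper bound on a least fixpoint. Refuting such a bound takes a different kind of evidence, for example a modal formula that separates two states [4, 8] or shows that their distance exceeds a threshold [6, 14, 16].

König and Messing [10] gave a general account of such evidence, which they call a *witness*. A lattice of formulas is linked to a lattice of behaviours by a Galois connection [3], and witnesses are assembled from winning strategies in variants of the fixpoint games of [1]. Their two main theorems [10, Sections 5.2 and 5.3] treat a primal and a dual game under different hypotheses. These hypotheses exclude natural examples. For instance, neither theorem applies to the lattice of subspaces that underlies weighted tree automata (Section 6.1).

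**Setup:** Let $\mathsf{beh}\colon\mathbb B\to\mathbb B$ be a monotone function on a complete lattice. A *logic* for it is a monotone function $\mathsf{log}\colon\mathbb L\to\mathbb L$ together with a left adjoint $\alpha\colon\mathbb L\to\mathbb B$ such that $\alpha\circ\mathsf{log}=\mathsf{beh}\circ\alpha$. We want to certify that $\mu\mathsf{beh}$ lies in an upward-closed set $U$. The primal claim $b\ll\mu\mathsf{beh}$ and the dual claim $\mu\mathsf{beh}\not\sqsubseteq b$ both have this form. A witness consists of formulas generated by $\mathsf{log}$ whose joint image under $\alpha$ lies in $U$.

Our first result, Theorem 12, contains both theorems of [10].

| | Lattices | Function | Strategy | Witness |
|---|---|---|---|---|
| [10], primal | continuous, basis of irreducibles | Scott-continuous | finitary, degree-decreasing | finite |
| [10], dual | $\mathbb L$ continuous, $\mathbb B$ co-continuous | co-proper | finitary, degree-decreasing | finite |
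| Theorem 12 | arbitrary | Scott-continuous | arbitrary | finite |
| Theorem 12 | arbitrary | monotone | arbitrary | well-founded |

Co-properness is strictly stronger than Scott continuity (Proposition 13 and Section 6.1). In particular, finite witnesses exist in cases where the dual game has no finitary strategy at all.

Our second result, Theorem 14, removes the remaining hypothesis. We introduce a *saturation game* on $\mathbb B$ and prove, for every monotone function and every $U$:

> The attacker can win the saturation game (within $k$ rounds) if and only if every logic has a finite witness for $U$ (of depth at most $k$).

A single play of a winning strategy produces the witness. The theorem also shows in which sense Scott continuity is necessary (Corollary 15). Finally we ask whether the attacker can always restrict herself to finite moves. She can on two large classes of lattices (Propositions 17 and 19), but not on all co-continuous lattices (Proposition 20).

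## 2 Preliminaries

We use standard domain theory [7] and the axiom of choice.

**Lattices and Scott Topology:** All lattices are complete, and directed sets are non-empty. We write $\beta_\xi=\mathsf{beh}^\xi(\bot)$ for the Kleene iterates, where $\xi$ is an ordinal. They increase and are eventually equal to $\mu\mathsf{beh}$. A *join basis* is a set such that every element is a join of some of its members. A *meet basis* is defined dually.

A set $U$ is *open* if it is upward-closed and meets every directed set whose join lies in $U$. We often use the following consequence: if $U$ is open and $\bigsqcup Y\in U$, then $\bigsqcup Y_0\in U$ for some finite $Y_0\subseteq Y$.

A monotone function $f$ is *continuous at* $c$ if $f(c)=\bigsqcup f[D]$ for all directed $D$ with $\bigsqcup D=c$. It is *Scott-continuous* if this holds for every $c$. Preimages of open sets are then open, and $\mu f=f^\omega(\bot)$.

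We write $b\ll d$ if every directed set with join above $d$ has a member above $b$. The elements way-below $d$ in this sense are closed under finite joins. A lattice is *continuous* if each $d$ is their join. In that case the sets $\{d\mid b\ll d\}$ are open, and $d$ is the join of the members of any join basis that are way-below it. Reversing the order gives the notions *way-above*, *co-continuous* and *co-open*. An element $b$ is *irreducible* if $b\ll\bigsqcup F$ with $F$ finite implies $b\ll f$ for some $f\in F$.

A lattice is *meet-continuous* if $y\sqcap\bigsqcup D=\bigsqcup_{d\in D}(y\sqcap d)$ for all $y$ and all directed $D$. Continuous lattices and complete Boolean algebras are meet-continuous.

**Logics:** We use the setting of [3, 10], without requiring $\mathbb L$ to be continuous.

**Definition 1 (logic).** A *logic* for $\mathsf{beh}$ consists of

- a complete lattice $\mathbb L$ with a join basis $J$, whose elements are called *formulas*;
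- a monotone map $\mathsf{log}\colon\mathbb L\to\mathbb L$ and a join-preserving map $\alpha\colon\mathbb L\to\mathbb B$ with $\alpha\circ\mathsf{log}=\mathsf{beh}\circ\alpha$;
- a relation $\prec$, which is $\sqsubseteq$ or, if $\mathbb L$ is continuous, may also be $\ll$.

The choice $\ll$ is that of [10]. In a *powerset logic*, $\mathbb L$ is a powerset and $J$ consists of the singletons, which we identify with their elements. There both choices agree. Every function has a logic, for example $\mathbb L=\mathbb B$ with $\alpha=\mathrm{id}$.

For $A\subseteq J$ we define its *value* and the set of formulas built from it in one step:
$$[\![A]\!]=\alpha\big(\textstyle\bigsqcup A\big)=\bigsqcup\alpha[A],\qquad N(A)=\{a\in J\mid a\prec\mathsf{log}(\textstyle\bigsqcup A)\}.$$
Since $\bigsqcup N(A)=\mathsf{log}(\bigsqcup A)$, we have
$$[\![N(A)]\!]=\mathsf{beh}([\![A]\!]).\tag{1}$$
Transfinite induction gives $\alpha(\mathsf{log}^\xi(\bot))=\beta_\xi$ for all $\xi$.

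**Example 2 (bisimilarity).** Our running example is a transition system $(X,\to)$ with arbitrary branching. Let $\mathbb B$ be the lattice of equivalences on $X$, ordered by $\supseteq$. Two states are related by $\mathsf{beh}(R)$ if their successors meet the same $R$-classes. Then $\mu\mathsf{beh}$ is bisimilarity, and $\beta_k$ is $k$-step bisimilarity.

Take $\mathbb L=\mathcal P(\mathcal P(X))$, and let $\alpha(\mathcal S)$ relate the states that lie in the same members of $\mathcal S$. Let $\mathsf{log}(\mathcal S)$ consist of the sets $\Diamond P=\{x\mid\exists y\in P\colon x\to y\}$, where $P$ is a union of $\alpha(\mathcal S)$-classes. This is a powerset logic.

For $|X|=3$ the lattice $\mathbb B$ has no irreducible element. With infinite branching, $\beta_\omega$ can differ from bisimilarity, so $\mathsf{beh}$ need not be Scott-continuous.

## 3 Witnesses

We treat primal and dual claims together.

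**Definition 3 (goal).** A *goal* is an upward-closed set $U\subseteq\mathbb B$ with $\bot\notin U$. If $\mu\mathsf{beh}\in U$, its *degree* $\deg U$ is the least $\xi$ with $\beta_\xi\in U$. The *primal goal* of $b\neq\bot$ and the *dual goal* of $b$ are
$$U_b=\{d\mid b\ll d\},\qquad \dot U_b=\{d\mid d\not\sqsubseteq b\}.$$

Dual goals are always open, and primal goals are open if $\mathbb B$ is continuous. Their degrees are the co-degree and the degree of $b$ in [10], respectively. The degree of an open goal is a successor ordinal.

In a well-founded tree, the *height* of a node is $\eta+1$, where $\eta$ is the supremum of the heights of its children. Thus leaves have height $1$. The height of the tree is that of its root.

**Definition 4 (witness).** A *derivation* of a formula $a$ is a well-founded tree labelled by formulas, with root label $a$, in which the label of each node belongs to $N(A)$, where $A$ is the set of labels of its children.

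A *witness* for a goal $U$ is a finite set $A\subseteq J$ with $[\![A]\!]\in U$, together with a derivation of each member. Its *depth* is the largest height of these derivations. It is *finite* if all of them are finite trees.

**Lemma 5.** If $A$ is a witness for $U$ of depth $\xi$, then $a\prec\mathsf{log}^\xi(\bot)$ for all $a\in A$. Moreover $\mu\mathsf{beh}\in U$ and $\deg U\le\xi$.

*Proof.* Consider a node of height $\eta+1$. By induction the labels of its children are below $\mathsf{log}^\eta(\bot)$, so its own label $a$ satisfies $a\prec\mathsf{log}^{\eta+1}(\bot)$. This proves the first claim. Applying $\alpha$ gives $[\![A]\!]\sqsubseteq\beta_\xi$, hence $\beta_\xi\in U$. ∎

If $\prec$ is $\ll$, it follows that $\bigsqcup A\ll\mathsf{log}^\xi(\bot)$. So for primal and dual goals, $\bigsqcup A$ is a witness in the sense of [10], of degree at most $\xi$. For a dual goal, and for the primal goal of an irreducible, one member of $A$ already suffices.

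**Example 6.** In Example 2, the set $\{R\mid(x,y)\notin R\}$ is the dual goal of the least equivalence relating $x$ and $y$. For finite $\mathcal S$, the unions of $\alpha(\mathcal S)$-classes are the Boolean combinations of members of $\mathcal S$. A finite witness therefore gives a Hennessy–Milner formula that separates $x$ from $y$. General witnesses may use infinite conjunctions.

## 4 Games

### 4.1 Primal and Dual Games as Strategy Trees

Both games of [10] start from a basis element $b$. A player who cannot move loses, and the defender wins infinite plays.

| Game | First move | Second move |
|---|---|---|
| primal | attacker: $d$ with $b\ll\mathsf{beh}(d)$ | defender: $b'$ in a join basis with $b'\ll d$ |
| dual | defender: $d$ with $\mathsf{beh}(d)\sqsubseteq b$ | attacker: $b'$ in a meet basis with $d\sqsubseteq b'$ |

The play continues from $b'$. The join basis omits $\bot$, and the meet basis omits $\top$.

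The primal game is played on continuous lattices only, since it can give the wrong answer elsewhere [10, Section 4.1]. In [10] the dual game is played on co-continuous lattices, and $b'$ must be way-above $d$. We drop both requirements. Every winning strategy of the attacker in the stricter game is also winning in ours.

Winning strategies in the two games have a common form, which makes sense on every lattice.

**Definition 7 (strategy tree).** A *strategy tree* for an open goal $U$ is a well-founded tree labelled by open goals, with root label $U$, such that
$$\mathsf{beh}\big[\textstyle\bigcap_iV_i\big]\subseteq V\tag{2}$$
whenever a node has label $V$ and its children have labels $V_i$. The empty intersection is $\mathbb B$.

A *finitary strategy* in [10] assigns to each position $b$ that is winning for the attacker a finite set $F$ of basis elements whose goals have smaller degree. In the primal case $b\ll\mathsf{beh}(\bigsqcup F)$ is required. In the dual case $F$ must contain an answer to every move of the defender.

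**Proposition 8.** For every winning strategy of the attacker from $b$, positional or not, the tree of plays is a strategy tree for $U_b$ (primal game) or $\dot U_b$ (dual game). The finitary strategies of [10] give finite strategy trees whose height is at most the degree of the goal.

*Proof.* The nodes are the partial plays that follow the strategy and end in a position $b$. Each is labelled by the goal of that position. The tree is well-founded because the attacker loses infinite plays. Let $x$ belong to the goals of all children of such a node.

In the primal game, let $d$ be the attacker's move. Then $x$ is above all basis elements $b'\ll d$. Hence $d\sqsubseteq x$ and $b\ll\mathsf{beh}(x)$.

In the dual game, suppose that $\mathsf{beh}(x)\sqsubseteq b$. Then $x$ is a move of the defender. The attacker's answer $b'\sqsupseteq x$ gives a child whose goal omits $x$, a contradiction.

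For a finitary strategy, take the members of $F$ as the children of $b$. The same arguments prove (2), with $d=\bigsqcup F$ in the primal case. Degrees are successors and decrease along branches, which gives the bound on the height. The tree is finite by König's lemma. ∎

**Proposition 9.** Every open goal $U$ containing $\mu\mathsf{beh}$ has a strategy tree of height at most $\deg U$. If $\mathsf{beh}$ is Scott-continuous, the tree can be taken to be a finite path.

*Proof.* We use induction on $\deg U=\eta+1$. As children of $U$ take all $\dot U_m$ with $\beta_\eta\not\sqsubseteq m$. They have degree at most $\eta$. An element $x$ of their intersection satisfies $\beta_\eta\sqsubseteq x$, as otherwise we could take $m=x$. So $\mathsf{beh}(x)\sqsupseteq\beta_{\eta+1}\in U$.

If $\mathsf{beh}$ is Scott-continuous, then $\beta_\omega\in U$, so $k=\deg U$ is finite. The sets $U,\mathsf{beh}^{-1}(U),\dots,\mathsf{beh}^{-(k-1)}(U)$ are open and omit $\bot$. The last one contains $\beta_1$, so they form the required path. ∎

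### 4.2 Saturation Game

A logic need not provide a formula with value $\mathsf{beh}(d)$. By (1), it only provides formulas whose values have this join. The next game lets the defender choose how to split the join.

**Definition 10.** The *saturation game* for a goal $U$ starts at $S_0=\emptyset$ and proceeds in rounds.

| Position | Player | Moves |
|---|---|---|
| $S_i\subseteq\mathbb B$ | attacker | a set $\mathcal A$ of finite subsets of $S_i$ |
| $(S_i,\mathcal A)$ | defender | $S_{i+1}$ with $S_i\subseteq S_{i+1}\subseteq\mathbb B$ such that, for each $A\in\mathcal A$, $\mathsf{beh}(\bigsqcup A)$ is the join of a subset of $S_{i+1}$ |

The attacker wins as soon as a finite subset of $S_i$ has its join in $U$. The defender wins infinite plays. A strategy of the attacker is *finitary* if all her moves $\mathcal A$ are finite.

## 5 Transforming Witnesses and Winning Strategies

### 5.1 Primal and Dual Case

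The passage from witnesses to strategies follows the argument of [10]. Once derivations may branch infinitely, it needs no continuity of $\mathsf{log}$.

**Proposition 11.** A witness for $\dot U_b$ yields a winning strategy for the attacker in the dual game from $b$, on any lattice. If $\mathbb B$ is continuous, a witness for $U_b$ yields one in the primal game.

*Proof.* In the dual game the attacker keeps a node of a derivation whose label $a$ satisfies $\alpha(a)\not\sqsubseteq b$. Let $A$ be the set of labels of its children, so that $\alpha(a)\sqsubseteq\mathsf{beh}([\![A]\!])$. If the defender plays $d$, then $[\![A]\!]\not\sqsubseteq d$. Hence some child has a label $a'$ with $\alpha(a')\not\sqsubseteq d$. The attacker moves to this child and plays a basis element $b'\sqsupseteq d$ with $\alpha(a')\not\sqsubseteq b'$. On a co-continuous lattice she can choose $b'$ way-above $d$.

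In the primal game she keeps a finite set of nodes whose labels have a joint value in $U_b$. She plays the joint value $d$ of all their children, which is legal by (1). If the defender answers $b'\ll d$, then finitely many of the children have a joint value in the open set $U_{b'}$, and she keeps those. This set is non-empty because $b'\ne\bot$.

In both games the largest height of a node that she keeps decreases, so every play is finite. She is never stuck, so she wins. ∎

For the converse we need one auxiliary function. Let $V$ be an open goal and $A\subseteq J$ with $\mathsf{beh}([\![A]\!])\in V$. By (1) and openness, some finite subset of $N(A)$ has its value in $V$. Let $W(V,A)$ be such a subset.

**Theorem 12.** Let $\mathsf{beh}$ be a monotone function on a complete lattice, and fix any logic for it. Let $T$ be a strategy tree for $U$, in which the node $t$ has label $V_t$.

1. The recursion
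$$\mathit{wit}(t)=W(V_t,A_t),\qquad A_t=\bigcup_{t'\text{ child of }t}\mathit{wit}(t')$$
is well defined. At the root it gives a witness for $U$ whose depth is at most the height of $T$.
2. If $T$ is finite, this witness is finite. If $\mathsf{beh}$ or $\mathsf{log}$ is Scott-continuous, then for arbitrary $T$ each $A_t$ can be replaced by a finite subset, and the resulting witness is finite.
3. For every open goal $U$ containing $\mu\mathsf{beh}$, the least depth of a witness is $\deg U$. If $\mathsf{beh}$ or $\mathsf{log}$ is Scott-continuous, this depth is attained by a finite witness.

*Proof.* (1) We show by well-founded induction that $\mathit{wit}(t)$ is a witness for $V_t$ whose depth is at most the height of $t$. For every child $t'$ we have $[\![A_t]\!]\sqsupseteq[\![\mathit{wit}(t')]\!]\in V_{t'}$. So $[\![A_t]\!]$ lies in all $V_{t'}$, and (2) gives $\mathsf{beh}([\![A_t]\!])\in V_t$. Thus $W(V_t,A_t)$ is defined. Each of its members gets a derivation whose immediate subtrees are the derivations of the members of $A_t$. This derivation has at most the height of $t$.

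(2) If $T$ is finite, then all $A_t$ are finite, and so are all derivations. In the other two cases,
$$\mathsf{beh}([\![A_t]\!])=\bigsqcup\{\mathsf{beh}([\![A]\!])\mid A\subseteq A_t\text{ finite}\}.$$
For Scott-continuous $\mathsf{beh}$ this is immediate. For Scott-continuous $\mathsf{log}$ it follows from $\mathsf{beh}([\![A]\!])=\alpha(\mathsf{log}(\bigsqcup A))$, since $\alpha$ preserves joins. The join is directed and $V_t$ is open, so $\mathsf{beh}([\![A]\!])\in V_t$ for some finite $A\subseteq A_t$. Use $A$ in place of $A_t$. By induction all derivations are finite, and the bound on their heights is unaffected.

(3) Apply (1) and (2) to the tree of Proposition 9. The lower bound is Lemma 5. ∎

By Proposition 8, the theorem applies to every winning strategy of the attacker in either game, and for finitary strategies it gives the two main theorems of [10]. Together with Lemma 5 and Proposition 11, it also shows that on every complete lattice the attacker wins the dual game from $b$ exactly if $\mu\mathsf{beh}\not\sqsubseteq b$.

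The dual theorem of [10] assumes that $\mathsf{beh}$ is *co-proper*: for each $m$ in the meet basis, every cover of $K_m=\{d\mid\mathsf{beh}(d)\sqsubseteq m\}$ by co-open sets has a finite subcover. This implies the hypothesis of Theorem 12(2).

**Proposition 13.** A co-proper monotone function on a co-continuous lattice is Scott-continuous.

*Proof.* It suffices to show that each $K_m$ is closed under directed joins. Indeed, for directed $D$, every basis element above $\bigsqcup\mathsf{beh}[D]$ is then above $\mathsf{beh}(\bigsqcup D)$.

Suppose that $D\subseteq K_m$ is directed and $x=\bigsqcup D\notin K_m$. Since $K_m$ is downward-closed, $x\not\sqsubseteq d$ for each $d\in K_m$. Choose $m_d$ way-above $d$ with $x\not\sqsubseteq m_d$. The co-open sets $\{e\mid m_d\text{ is way-above }e\}$ cover $K_m$. So $D$ is covered by finitely many sets ${\downarrow}m_d$, and being directed it lies in one of them. Then $x\sqsubseteq m_d$, a contradiction. ∎

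### 5.2 Finite Witnesses for Arbitrary Monotone Functions

We now drop continuity. The goal need not be open either, so the next theorem also covers non-strict lower bounds $b\sqsubseteq\mu\mathsf{beh}$.

**Theorem 14.** Let $\mathsf{beh}$ be a monotone function on a complete lattice, let $U$ be a goal, and let $k\ge1$ be an integer. The following are equivalent.

1. The attacker has a strategy that wins the saturation game for $U$ within $k$ rounds.
2. Every logic for $\mathsf{beh}$ has a finite witness for $U$ of depth at most $k$.
3. Every powerset logic for $\mathsf{beh}$ has a finite witness for $U$ of depth at most $k$.

They remain equivalent if the bound $k$ is omitted from all three.

*Proof.* (1)⇒(2). We let the logic act as the defender. For each $s\in S_i$ we maintain a formula $\hat s$ with $\alpha(\hat s)=s$ and a finite derivation of it of height at most $i$. Write $\hat A=\{\hat s\mid s\in A\}$. The defender answers a move $\mathcal A$ by
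$$S_{i+1}=S_i\cup\bigcup_{A\in\mathcal A}\alpha[N(\hat A)].$$
This is legal by equation (1), because $[\![\hat A]\!]=\bigsqcup A$. For each new element $s$ choose a formula $\hat s$ with value $s$ in one of the sets $N(\hat A)$. Since $A$ is finite, $\hat s$ has a finite derivation of height at most $i+1$. When the attacker wins at $S_i$ by means of a finite set $A$, the set $\hat A$ is a finite witness of depth at most $i$.

(2)⇒(3) is trivial.

(3)⇒(1). We treat the unbounded version by putting $k=\omega$. Let the attacker always play the set of all finite subsets of $S_i$. Suppose that this strategy fails. Then there is a play $S_0\subseteq S_1\subseteq\cdots$ with $k$ rounds in which no finite subset of any $S_i$ has its join in $U$. We turn this play into a logic.

Let $\mathbb L=\mathcal P(\mathbb B)$ and $\alpha(Y)=\bigsqcup Y$. If $Y$ is finite and contained in some $S_i$ with $i<k$, let $\ell(Y)$ be the least such $i$. Otherwise let $\ell(Y)=\infty$. With the convention $S_{\infty+1}=\mathbb B$, define
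$$\mathsf{log}(Y)=\{s\in S_{\ell(Y)+1}\mid s\sqsubseteq\mathsf{beh}(\textstyle\bigsqcup Y)\}.$$
If $Y\subseteq Y'$, then $\ell(Y)\le\ell(Y')$, so $\mathsf{log}$ is monotone. Moreover $\bigsqcup\mathsf{log}(Y)=\mathsf{beh}(\bigsqcup Y)$. This is clear if $\ell(Y)=\infty$. Otherwise $Y$ belongs to the attacker's move in round $\ell(Y)+1$, and the equation follows because the defender's answer was legal. Hence we have a powerset logic.

We claim that, for finite $i$ with $1\le i\le k$, every formula with a finite derivation of height at most $i$ lies in $S_i$. By induction, the labels of the children of the root form a finite subset $Y$ of $S_{i-1}$, which is empty if $i=1$. So $\ell(Y)\le i-1$ and $\mathsf{log}(Y)\subseteq S_i$, as claimed.

A finite witness of depth at most $k$ would thus be a finite subset of some $S_i$ with join in $U$. There is no such subset, so (3) fails. ∎

The theorem tells us how much continuity is needed.

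**Corollary 15.**

1. Suppose that $\mathsf{beh}$ is continuous at $\beta_k$ for every $k<\omega$. Then in every logic, every open goal $U$ of finite degree has a finite witness of depth $\deg U$.
2. If $\mathbb B$ is meet-continuous, the converse holds, even when the conclusion of (1) is assumed only for dual goals.
3. For $c\in\mathbb B$ define $f_c(x,y)=(c,\mathsf{beh}(x))$ on $\mathbb B\times\mathbb B$. On any lattice, $\mathsf{beh}$ is Scott-continuous if and only if, for all $c$, every dual goal containing $\mu f_c$ has a finite witness in every logic for $f_c$.

*Proof.* (1) Let the attacker always play all finite subsets. We show that $\bigsqcup(S_i\cap{\downarrow}\beta_i)=\beta_i$ as long as the play lasts. This holds for $i=0$. If it holds for $i$, the finite joins of elements of $S_i\cap{\downarrow}\beta_i$ form a directed set $D$ with join $\beta_i$. Hence $\beta_{i+1}=\bigsqcup\mathsf{beh}[D]$. Each member of $\mathsf{beh}[D]$ is a join of elements of $S_{i+1}$, and these lie below $\beta_{i+1}$. This completes the induction. Since $U$ is open, the attacker wins within $\deg U$ rounds. Now apply Theorem 14 and Lemma 5.

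(2) Let $k$ be least such that $\mathsf{beh}$ is discontinuous at $\beta_k$. Then $k\ge1$. Choose a directed, downward-closed set $I$ with $\bigsqcup I=\beta_k$ such that $b=\bigsqcup\mathsf{beh}[I]$ is strictly below $\beta_{k+1}$. By meet-continuity,
$$y=\textstyle\bigsqcup(I\cap{\downarrow}y)\quad\text{for all }y\sqsubseteq\beta_k.\tag{3}$$
Taking $y=\beta_{k-1}$ and using continuity there, we get $\beta_k\sqsubseteq b$. So $\dot U_b$ has degree $k+1$.

The defender plays $S_i=I\cap{\downarrow}\beta_i$ for $1\le i\le k$, and then $S_{k+1}={\downarrow}b$. These sets increase. The first $k$ moves are legal by (3), and the last is legal because $\mathsf{beh}[I]\subseteq{\downarrow}b$. All of them lie in ${\downarrow}b$, so the attacker cannot win within $k+1$ rounds. By Theorem 14, some logic has no finite witness of depth $k+1$.

(3) If $\mathsf{beh}$ is Scott-continuous, then so is $f_c$, and Theorem 12 applies. Otherwise choose a directed, downward-closed set $I$ with join $c$ such that $\mathsf{beh}(c)\not\sqsubseteq b=\bigsqcup\mathsf{beh}[I]$. The dual goal of $(\top,b)$ contains $\mu f_c=(c,\mathsf{beh}(c))$.

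The defender always plays $S=I\times{\downarrow}b$. This set is closed under finite joins and misses the goal. The move is legal, since for $(x,y)\in S$ the element $f_c(x,y)$ is the join of the pairs $(d,\mathsf{beh}(x))\in S$ with $d\in I$. By Theorem 14, some logic has no finite witness. ∎

**Example 16.** In the running example each $\beta_k$ has finitely many classes, by induction on $k$. So only finitely many equivalences lie below $\beta_k$ in $\mathbb B$. A directed set with join $\beta_k$ therefore contains $\beta_k$, and $\mathsf{beh}$ is continuous there. By Corollary 15(1), states that are not $k$-step bisimilar have a finite witness of depth at most $k$. This classical property of Hennessy–Milner logic thus holds in every logic for $\mathsf{beh}$, whatever the branching.

### 5.3 Finitary Strategies

For a finitary strategy, the construction in Theorem 14 applies $\mathsf{log}$ only finitely often, and only to finite joins of formulas. We now ask when such strategies exist.

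On a continuous lattice the answer comes from the standard approximation
$$\mathsf{beh}_\circ(d)=\bigsqcup\{\mathsf{beh}(y)\mid y\ll d\}.$$
This function is below $\mathsf{beh}$. It is Scott-continuous because the sets $\{d\mid y\ll d\}$ are open.

**Proposition 17.** Let $\mathbb B$ be continuous. The conditions of Theorem 14 hold for $U$ and $k$ if and only if $y\ll\mathsf{beh}_\circ^k(\bot)$ for some $y\in U$. If the attacker can win at all, she has a finitary winning strategy, and it can be chosen to need no more rounds than any other.

*Proof.* Put $z_i=\mathsf{beh}_\circ^i(\bot)$. Consider the logic with $\mathbb L=J=\mathbb B$, $\mathsf{log}=\mathsf{beh}$, $\alpha=\mathrm{id}$ and ${\prec}={\ll}$. A formula $a$ with a finite derivation of height at most $i$ satisfies $a\ll z_i$. Indeed, by induction the finite set $A$ of labels of its children has $\bigsqcup A\ll z_{i-1}$, so $a\ll\mathsf{beh}(\bigsqcup A)\sqsubseteq z_i$. The value of a finite witness of depth at most $k$ is therefore an element $y\in U$ with $y\ll z_k$.

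Conversely, let $y$ be such an element. Apply Proposition 9 to $\mathsf{beh}_\circ$ and $U_y\subseteq U$. It gives open goals $V_1,\dots,V_j=U_y$ with $j\le k$, such that $\mathsf{beh}_\circ(\bot)\in V_1$ and $\mathsf{beh}_\circ[V_i]\subseteq V_{i+1}$. The same conditions hold for $\mathsf{beh}$, because goals are upward-closed.

The attacker first plays $\{\emptyset\}$. After round $i$, openness gives a finite $A_i\subseteq S_i$ with $\bigsqcup A_i\in V_i$, and she plays $\{A_i\}$. This finitary strategy wins within $j$ rounds.

Finally, if she can win at all, the logic above has a finite witness of some finite depth $k$, and the preceding argument applies. ∎

**Example 18.** On $[0,1]$ let $\mathsf{beh}(r)=\frac12$ for $r<\frac12$, and $\mathsf{beh}(r)=1$ otherwise. The goal $(\frac12,1]$ has degree $2$, so every logic has a witness of depth $2$. But $\mu\mathsf{beh}_\circ=\frac12$, so some logic has no finite witness.

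The second positive case includes every lattice with a strictly monotone map to $\mathbb R$, such as the pseudometrics on a countable set or the measure algebra of a probability space.

**Proposition 19.** Suppose that $\mathbb B$ has no strictly increasing sequence of length $\omega_1$. If the attacker can win the saturation game, she has a finitary winning strategy.

*Proof.* Every subset of $\mathbb B$ has a countable subset with the same join. Otherwise we could pick $\omega_1$ of its elements, each raising the join of the earlier ones.

The attacker maintains countable sets $\emptyset=C_0\subseteq C_1\subseteq\cdots$ with $C_n\subseteq S_n$. For each $C_n$ she fixes a sequence that lists all its finite subsets, allowing repetitions. In round $n+1$ she plays the first $n+1$ entries of each of the sequences for $C_0,\dots,C_n$. She obtains $C_{n+1}$ from $C_n$ by adding, for each set $A$ just played, a countable subset of $S_{n+1}$ with join $\mathsf{beh}(\bigsqcup A)$.

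Suppose that a play is infinite, and let $C=\bigcup_nC_n$. Every finite $A\subseteq C$ is eventually played, so $\mathsf{beh}(\bigsqcup A)$ is the join of a subset of $C$. Moreover $\bigsqcup A\notin U$. Then the defender defeats every strategy by always playing $C$, contrary to the assumption. ∎

Some hypothesis on the lattice is needed here.

**Proposition 20.** There are a co-continuous lattice, a monotone function and a dual goal such that every logic has a finite witness of depth at most $3$, but the attacker has no finitary winning strategy in the saturation game.

*Proof.* Let $K$ consist of $\bot$, $\top$ and mutually incomparable chains $(n,0)\sqsubset(n,1)\sqsubset\cdots$, one for each $n\in\mathbb N$. This is a complete lattice in which each of these chains has join $\top$. It has no infinite descending sequence, so it is co-continuous. For an uncountable set $\Omega$, the product
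$$\mathbb B=\mathcal P(\Omega)\times K^\Omega\times\{0,1\}$$
is also co-continuous.

For $g\in K^\Omega$ let $\varphi(g)=1$ if $g$ takes the value $\top$, or if it maps two distinct points into the same chain. Let $\varphi(g)=0$ otherwise. Then $\varphi$ is monotone. Let $\chi_P\in K^\Omega$ be $\top$ on $P$ and $\bot$ elsewhere, and define
$$\mathsf{beh}(P,g,t)=(\Omega,\chi_P,\varphi(g)).$$
The goal is the dual goal of $(\Omega,\top,0)$. It consists of the triples with last component $1$.

Suppose that the attacker always plays all finite subsets. After round 1, the first components of the elements of $S_1$ cover $\Omega$. After round 2 there is therefore, for each $u\in\Omega$, an element of $S_2$ whose second component is different from $\bot$ at $u$. Either one of these values is $\top$, or two of them lie in the same chain, because $\Omega$ is uncountable. So at most two elements of $S_2$ have a join $(P,g,t)$ with $\varphi(g)=1$. Then $S_3$ contains a triple with last component $1$. By Theorem 14, every logic has a finite witness of depth at most $3$.

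Against a finitary strategy, the defender maintains a finite set $\Omega_0\subseteq\Omega$, initially empty, and an injection $n\colon\Omega_0\to\mathbb N$. His move consists of

- the triples $(\{u\},\bot,0)$ for all $u\in\Omega$;
- the triples $(\emptyset,e_{u,i},0)$ for $u\in\Omega_0$ and $i\in\mathbb N$, where $e_{u,i}$ is $(n(u),i)$ at $u$ and $\bot$ elsewhere.

A finite set of such triples has a join $(P,g,0)$ with $P$ finite and $\varphi(g)=0$. A finite move of the attacker involves only finitely many such sets $P$. The defender adds them to $\Omega_0$ and extends $n$ injectively. Each required element $(\Omega,\chi_P,0)$ is then a join of triples in his new move. All last components remain $0$, so he wins. ∎

## 6 Case Studies

### 6.1 Weighted Tree Automata

**Lattices, Functions and Galois Connection:** A weighted tree automaton interprets each $r$-ary symbol of a finite signature by a multilinear map $E^r\to E$, where $E$ is an $n$-dimensional vector space. Every tree thus evaluates to a vector, and a linear form $o$ turns this vector into a weight.

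Let $\mathbb B$ be the lattice of subspaces of $E$. Let $\mathsf{beh}(d)$ be the span of all values of the multilinear maps on arguments from $d$. Let $\mathbb L$ be the powerset of the set of trees, let $\mathsf{log}$ apply one symbol, and let $\alpha$ take the span of the vectors of a set of trees. Multilinearity gives $\alpha\circ\mathsf{log}=\mathsf{beh}\circ\alpha$. A witness for the dual goal of $\ker o$ contains a tree of non-zero weight.

**Primal Case:** For $n\ge2$ there are no irreducibles. Here $\ll$ is inclusion, and for each non-zero subspace $b$ the space $E$ is the sum of two hyperplanes that do not contain $b$.

**Dual Case:** Finitary strategies in the sense of [10] can fail to exist. Take $E=\mathbb R^4$ with basis $e_0,\dots,e_3$, constants $e_1,e_2,e_3$, the form $o(v)=v_0$, and one binary operation
$$f(v,w)=(v_1w_1+v_2w_2-v_3w_3)\,e_0.$$
The hyperplane $b=\ker o$ belongs to every meet basis. We have $\beta_1=b$ and $\beta_2=E$, so the attacker wins from $b$.

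For every $\theta\in[0,2\pi)$ the defender can play
$$d_\theta=\operatorname{span}(e_0,\ \cos\theta\,e_1+\sin\theta\,e_2+e_3),$$
since $f$ vanishes on $d_\theta\times d_\theta$. Any three of these planes span $E$, because three points of a circle are affinely independent. An answer of the attacker is a proper subspace, so it serves at most two values of $\theta$. Hence no finite set of answers suffices. Since co-properness would provide such a set [10, Section 4.2], $\mathsf{beh}$ is not co-proper.

**Witnesses:** Every monotone function on $\mathbb B$ is Scott-continuous, as all chains are finite. So Theorem 12 extracts a finite witness from any winning strategy, and it gives one of least depth from an optimal strategy. In the example, $f(e_1,e_1)$ is a witness of least depth.

Working in $\mathbb B$ also bounds the size. Start from $A_0=\emptyset$. To obtain $A_{i+1}$ from $A_i$, add members of $N(A_i)$ one at a time, each raising the value, until the value is $\beta_{i+1}$. This is possible by equation (1). It yields a witness of least depth that uses at most $n$ distinct formulas. For tree automata this is the argument of Seidl [15], see also [13]. It works unchanged in every logic over a lattice of height $n$.

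### 6.2 Behavioural Metrics

**Lattices, Functions and Galois Connection:** Let $X$ be any set, and let $\mathbb B$ be the lattice of pseudometrics on $X$ bounded by $1$. Its order and its joins are pointwise. For $F\subseteq[0,1]^X$ put $\alpha(F)(x,y)=\sup_{f\in F}|f(x)-f(y)|$. Let $\gamma(d)$ be the set of maps $X\to[0,1]$ that are non-expansive for $d$.

Fix a finite set $\Lambda$ of maps $[0,1]^X\to[0,1]^X$ that are non-expansive for the supremum norm, and define
$$\mathsf{beh}(d)=\alpha(\{\lambda f\mid\lambda\in\Lambda,\ f\in\gamma(d)\}).$$
Expectation operators and label predicates give the distance on labelled Markov chains. The operator $\lambda f(x)=\sup_{x\to y}f(y)$ covers nondeterminism with arbitrary branching. One logic is $\mathsf{log}(F)=\{\lambda f\mid\lambda\in\Lambda,\ f\in\gamma(\alpha(F))\}$.

**Proposition 21.** If $0\le c<\beta_k(x,y)$ with $k$ finite, then every logic for $\mathsf{beh}$ has a formula $a$ with $\alpha(a)(x,y)>c$ and a finite derivation of height at most $k$.

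*Proof.* The goal $\{d\mid d(x,y)>c\}$ is open. If it contains a finite join, it contains one of the joined elements. By Corollary 15(1), it suffices to show that $\mathsf{beh}$ preserves total boundedness and is continuous at every totally bounded $d$. Fix such a $d$ and $\varepsilon>0$.

By the Arzelà–Ascoli argument, $\gamma(d)$ is totally bounded in the supremum norm. So the functions $\lambda f$ have a finite $\varepsilon$-net $F$, and $\mathsf{beh}(d)\le\alpha(F)+2\varepsilon$. As $F$ is finite, $\alpha(F)$ is totally bounded. Since $\varepsilon$ is arbitrary, so is $\mathsf{beh}(d)$.

Now let $D$ be directed with join $d$. Choose a finite $\varepsilon$-net of $(X,d)$, and choose $d'\in D$ with $d'\ge d-\varepsilon$ on all pairs of net points. The triangle inequality and $d'\le d$ give $d'\ge d-5\varepsilon$ everywhere. For $f\in\gamma(d)$, the function $g(u)=\inf_v(f(v)+d'(u,v))$ belongs to $\gamma(d')$ and satisfies $f-5\varepsilon\le g\le f$. Hence $\mathsf{beh}(d')\ge\mathsf{beh}(d)-10\varepsilon$. ∎

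For particular modal logics, approximation at finite depth is known [11, 17], and the use of total boundedness comes from those papers. Proposition 21 shows that the conclusion is independent of the logic.

## 7 Conclusion

Witnesses can be built from arbitrary winning strategies on arbitrary complete lattices. Scott continuity makes them finite, and without it the saturation game decides whether they can be made finite in every logic.

The closest work is [10]. We took from it the Galois setting (which originates in [3]), the two games, the notion of degree, and the bottom-up recursion with an auxiliary choice function. Fixpoint games on non-continuous lattices appear in [2, 5]. They characterise fixpoints and do not address finite witnesses. The join map from a powerset onto the lattice, which underlies the logic in Theorem 14, is used in [2] to transfer games. Sufficient conditions for finite-depth expressivity of a given coalgebraic logic are studied in [9, 12], whereas Theorem 14 gives a necessary and sufficient condition that refers to the behaviour function alone.

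Our results have three limits. Theorem 14 describes the worst case over all logics, and a particular logic may have more finite witnesses. For infinite strategy trees, Theorem 12 is a well-founded recursion rather than an algorithm, and even in the finite case computability requires an effective function $W$. Finally, we have not treated alternating least and greatest fixpoints, whose solutions need not be preserved by $\alpha$.
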